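# Universal rise and sharp bounds for pion and proton total cross-sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine whether $pp$, $\pi p$ and $\pi\pi$ total cross-sections rise universally in the eikonal mini-jet model with soft gluon $k_t$-resummation. For parton densities evolved from valence-like input, and a common growth law for the soft gluon scale, we prove that they do. All three behave as $B(\ln s/\ln\ln s)^{1/2p}$, where $p$ is the infrared exponent of the model and $B$ is one explicit constant. This replaces the accepted $(\ln s)^{1/p}$ law. We also obtain the leading differences between processes. At finite energy we derive sharp bounds on $\sigma^{\pi p}$ from the total and elastic $pp$ cross-sections, and sharp bounds on the breaking of factorization by unitarity.

*Keywords:* total cross-sections, mini-jets, soft gluon resummation, universality, factorization

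## 1. Introduction

This paper derives the high energy limit of pion and proton total cross-sections in the eikonal mini-jet model with soft gluon $k_t$-resummation, known as the Bloch–Nordsieck (BN) model [1–4]. We shall show that the leading term does not depend on the colliding hadrons. We shall also derive inequalities for the $\pi p$ and $\pi\pi$ cross-sections which hold at any energy, and evaluate them with LHC data.

Grau, Pancheri, Shekhovtsova and Srivastava [1] applied the BN model to pions in order to ask whether the rise is universal. Their numerical curves grow at roughly similar rates. At four energies they found values between 0.94 and 1.06 for the factorization ratio

$$
\mathcal R=\frac{(\sigma^{\pi p})^2}{\sigma^{pp}\,\sigma^{\pi\pi}} . \tag{1}
$$

The asymptotic law quoted there, $\sigma\sim(\ln s)^{1/p}$, comes from [2] and was retained when the model was tuned to LHC data [4]. It rests on two approximations: the mini-jet cross-section is continued as a power of $s$, and a logarithm of the impact parameter is treated as a constant. Removing either one changes the law.

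Universality has also been studied outside this model. Fits with a common $\ln^2s$ coefficient describe the data well [5,6], and Halzen, Igi, Ishida and Kim [6] assumed such a coefficient to predict $\sigma^{\pi\pi}$. Arguments for it have been drawn from gluon saturation [7] and from Wilson loop correlators [8]. The underlying picture of an expanding black disc, which we also use, goes back to Heisenberg and to Cheng and Wu [9]. As for factorization, Block and Kaidalov [10] showed that $\mathcal R=1$ survives eikonalization when the three processes have equal opacities, and noted that it fails in general. We find the exact range of $\mathcal R$ for unequal opacities.

## 2. The eikonal mini-jet model at asymptotic energies

With the real part of the amplitude neglected, the total and elastic cross-sections are

$$
\sigma^{AB}=2\int d^2b\,F^{AB},\qquad \sigma_{el}^{AB}=\int d^2b\,(F^{AB})^2,\qquad F^{AB}=1-e^{-\bar n^{AB}/2}. \tag{2}
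$$

In the BN model [1,2] the mean number of collisions is

$$
\bar n^{AB}(b,s)=A^{AB}_{FF}(b)\,\sigma^{AB}_{soft}(s)+\frac{e^{-h(b,q_{AB})}}{Z(q_{AB})}\,\sigma^{AB}_{jet}(s),\qquad Z(q)=\int d^2b\,e^{-h(b,q)} . \tag{3}
$$

Here $A_{FF}$ is the normalized overlap of form factors, $\sigma_{soft}$ is positive and bounded at high energy, and $q_{AB}(s)$ is the maximum soft gluon transverse momentum. The radiation function is

$$
h(b,q)=\int_0^q\frac{dk}{k}\,\phi(k)\,[1-J_0(kb)],\qquad \phi(k)=\frac{16}{3\pi}\,\alpha_{eff}(k)\ln\frac{2q}{k}, \tag{4}
$$

$$
\alpha_{eff}(k)=\frac{4\pi}{\beta_0}\,\frac{p}{\ln[1+p(k/\Lambda)^{2p}]},\qquad \beta_0=11-\tfrac23N_f,\qquad \tfrac12<p<1 . \tag{5}
$$

We write $L=\ln(s/4\Lambda^2)$ and specify the inputs as follows.

1. The parton densities obey the leading order DGLAP equations with fixed $N_f$, starting from a common scale $Q_0$ with $\Lambda<Q_0<p_{tmin}$.
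2. The densities at $Q_0$ are valence-like. By this we mean that each $xf_i(x)$ is non-negative and of bounded variation, and that
$$
N_A=\sum_i w_i\int_0^1dx\,f^A_i(x,Q_0),\qquad w_g=1,\quad w_q=w_{\bar q}=\tfrac49, \tag{6}
$$
is finite and positive. The GRV proton and pion densities [11] used in [1] are generated from input of this kind.
3. The soft gluon scale satisfies $q_{AB}\ge\Lambda$ and $q_{AB}=k_{AB}L^{\gamma}[1+o(1)]$, with $\gamma\ge0$. This covers both the logarithmic growth adopted in [1], $\gamma=1$, and the saturation described in [3], $\gamma=0$.

Below, $C$ stands for constants that may depend on these inputs but not on the energy or on any integration variable.

We first show that the mini-jet cross-section factorizes asymptotically:

$$
\sigma_{jet}^{AB}=N_AN_B\,S(s)\,[1+o(1)],\qquad \ln(\Lambda^2S)=Y_0[1+o(1)],\qquad Y_0=\sqrt{\frac{48}{\beta_0}\,L\ln L}, \tag{7}
$$

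where $S$ is the same for all hadrons. The method is the saddle point of double asymptotic scaling [12], made uniform in $p_t$ so that the $p_t$ integral can be done.

Write the parton cross-sections, summed over final states, as

$$
\frac{d\hat\sigma_{ij}}{dp_t^2}=\frac{\alpha_s^2}{p_t^4}\,H_{ij}(\xi),\qquad \xi=\ln\frac{\hat s}{4p_t^2}\ge0 .
$$

At threshold $H_{ij}=O(\xi^{-1/2})$. At large $\xi$, gluon exchange gives $H_{ij}=\frac{9\pi}{2}w_iw_j+O(e^{-\xi})$ [13]. The Laplace transform is therefore

$$
\tilde H_{ij}(\omega)=\frac{9\pi\,w_iw_j}{2\omega}+O(1),\qquad \mathrm{Re}\,\omega>0 .
$$

Put $\tau=\ln(p_t^2/\Lambda^2)$, $\ell=L-\tau$ and $\tilde f(\omega,\tau)=\int_0^1dx\,x^\omega f(x,p_t)$. The usual convolution over $x_1$ and $x_2$ becomes

$$
\sigma_{jet}^{AB}=\frac1{\Lambda^2}\int_{\tau_{min}}^{L}d\tau\,e^{-\tau}\alpha_s^2\,W,\qquad
W=\int_{\omega_0-i\infty}^{\omega_0+i\infty}\frac{d\omega}{2\pi i}\,e^{\omega\ell}\sum_{ij}\tilde f_i^A\tilde f_j^B\tilde H_{ij}, \tag{8}
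$$

with $\alpha_s=4\pi/(\beta_0\tau)$ and any $\omega_0>0$.

Let $\tau_0=\ln(Q_0^2/\Lambda^2)$ and $\zeta=\ln(\tau/\tau_0)$. The evolution equations give $\tilde f(\omega,\tau)=e^{\zeta P(\omega)}\tilde f(\omega,\tau_0)$, where $P$ is $2/\beta_0$ times the matrix of moments of the splitting functions. Its only singularity in $\mathrm{Re}\,\omega\ge0$ is the pole

$$
P=\frac c\omega\,\Pi+O(1),\qquad c=\frac{12}{\beta_0},\qquad \Pi_{ij}=\delta_{ig}w_j,\qquad \Pi^2=\Pi .
$$

For $|\omega|\le1$, choose a scalar product in which $\Pi$ is an orthogonal projector. The Hermitian part of $P$ is then at most $c\,\mathrm{Re}(1/\omega)+C$. For $|\omega|\ge1$, the off-diagonal entries of $P$ are bounded and the diagonal ones have real parts bounded above. In both cases

$$
\|e^{\zeta P}\|\le C\exp\{\zeta[c\,\mathrm{Re}(1/\omega)+C]\}.
$$

By condition 2, the input moments are continuous and bounded in $\mathrm{Re}\,\omega\ge0$ and fall as $1/|\omega|$. Since $\zeta\le\ln L+C$, the integrand of $W$ is bounded, for $\omega_0\le1$, by

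$$
\frac{L^C}{\omega_0(1+|\omega|^2)}\exp\big[\omega_0\ell+2c\zeta\,\mathrm{Re}(1/\omega)\big]. \tag{9}
$$

For $\tau>L/2$, take $\omega_0=L^{-1/2}$. Then $|W|\le e^{C\sqrt L\ln L}$, and the factor $e^{-\tau}$ makes the contribution of this region vanish.

For $\tau_{min}\le\tau\le L/2$, take $\omega_0=\sqrt{2c\zeta/\ell}$, and put $z=\sqrt{2c\zeta\ell}$ and $\omega=\omega_0(1+iv)$. Uniformly in $\tau$, we have $z\ge\sqrt L/C$ and $\zeta\omega_0\to0$. By (9), the part $|v|>1$ contributes at most $L^Ce^{3z/2}$.

To treat $|v|\le1$, note that $\omega P$ is analytic at $\omega=0$, where it equals $c\Pi$. Hence $P$ has one eigenvalue $c/\omega+d+O(\omega)$, with $d$ a real constant and projector $\Pi+O(\omega)$. On the complementary invariant subspace $P$ is bounded. It follows that

$$
\tilde f^A_i(\omega,\tau)=e^{\zeta(c/\omega+d)}\,[N_A\delta_{ig}+o(1)] .
$$

The exponent in (8) is now

$$
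\omega\ell+\frac{2c\zeta}{\omega}=2z-\frac{zv^2}{1+iv},
$$

and its real part is at most $2z-zv^2/2$. Laplace's method gives, uniformly in $\tau$,

$$
W=\frac{9\pi}{2}\,N_AN_B\,\frac{e^{2z+2d\zeta}}{\sqrt{4\pi z}}\,[1+o(1)] . \tag{10}
$$

Integration over $\tau$ proves the first part of (7), with $\ln(\Lambda^2S)=\ln\int d\tau\,e^{2z-\tau}+O(\ln L)$.

It remains to estimate this integral. For $\tau>\sqrt L\ln L$ the exponent is negative at large $L$. For $\tau\le\sqrt L\ln L$ we have $\zeta\le[\frac12+o(1)]\ln L$, so that $2z-\tau\le2\sqrt{cL\ln L}\,[1+o(1)]$. This value is reached throughout $\sqrt L\le\tau\le\sqrt L+1$. Since $2\sqrt{cL\ln L}=Y_0$, Eq. (7) follows.

We next need the soft gluon factor at large $b$. For $q\ge\Lambda$ and $b\ge2/\Lambda$, uniformly in $q$,

$$
h=\kappa(\Lambda b)^{2p}[\ln(qb)+c_p]+O(\ln^2qb), \tag{11}
$$

$$
b\,\partial_bh=2p\kappa(\Lambda b)^{2p}[\ln(qb)+O(1)]+O(\ln^2qb), \tag{12}
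$$

where

$$
\kappa=\frac{64\,M(p)}{3\beta_0},\qquad c_p=\ln2+\frac{M'(p)}{2M(p)},\qquad
M(p)=\int_0^\infty\frac{1-J_0(x)}{x^{1+2p}}\,dx=\frac{\Gamma(1-p)}{2^{2p+1}\,p\,\Gamma(1+p)} .
$$

To see this, write $\alpha_{eff}=(4\pi/\beta_0)(\Lambda/k)^{2p}+\delta(k)$. By (5), both $\delta$ and $k\delta'$ are bounded, so $\delta$ contributes $O(\ln^2qb)$ to $h$. In the power term, set $x=kb$ and extend the integral to infinity. The error is $O((\Lambda/q)^{2p})$, and the extended integral gives the first term of (11).

For the derivative, an integration by parts gives

$$
b\,\partial_bh=\phi(q)[1-J_0(qb)]+\int_0^q\frac{dk}{k}\,[-k\phi'(k)]\,[1-J_0(kb)] . \tag{13}
$$

The same splitting of $\alpha_{eff}$ then yields (12).

Because $\phi$ is positive and decreasing, (13) also shows that $h$ increases strictly with $b$. By (4), $h$ increases with $q$ and is bounded by a constant for $b\le1/q$. Thus $1/(Cq^2)\le Z(q)\le Z(\Lambda)$, and

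$$
\ln[\Lambda^2Z(q_{AB})]=O(\ln L). \tag{14}
$$

## 3. Universality of the rise

Our main result is that, under conditions 1–3, every pair of hadrons obeys

$$
\boxed{\;\sigma^{AB}=B\left(\frac{L}{\ln L}\right)^{1/2p}[1+o(1)],\qquad
B=\frac{2\pi}{\Lambda^2}\left[\frac{\sqrt{48/\beta_0}}{\kappa\,\big(\gamma+\frac1{4p}\big)}\right]^{1/p}\;} \tag{15}
$$

The constant $B$ is independent of the input densities, the form factors, the soft cross-sections, $k_{AB}$, $Q_0$ and $p_{tmin}$. In particular $\sigma^{\pi p}/\sigma^{pp}$, $\sigma^{\pi\pi}/\sigma^{pp}$ and $\mathcal R$ all tend to one.

The leading differences between processes can also be found. Put $D=(\gamma+\frac1{4p})\ln L$. In general

$$
\frac{\sigma^{AB}}{\sigma^{A'B'}}=1-\frac{\ln(k_{AB}/k_{A'B'})+o(1)}{p\,D}. \tag{16}
$$

If the two processes have the same $q(s)$, the sharper statement is

$$
\sigma^{AB}-\sigma^{A'B'}=\frac{\sigma^{AB}}{p\,Y_0}\left[\ln\frac{N_AN_B}{N_{A'}N_{B'}}+o(1)\right]. \tag{17}
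$$

To prove these relations, write the hard part of $\bar n/2$ as $e^{Y-h}$, with $Y=\ln(\sigma_{jet}/2Z)$. By (7) and (14), $Y=Y_0[1+o(1)]$, and the values of $Y$ for two processes differ by $O(\ln L)$.

The soft term increases $\sigma$ by at most

$$
\sigma_{soft}\int d^2b\,A_{FF}(b)\exp(-e^{Y-h}).
$$

At fixed $b$ we have $h=O(\ln^2L)$, so $Y-h\to\infty$. By dominated convergence the soft contribution tends to zero.

For the hard term, let $\rho(u)$ be the solution of $h(\rho,q)=u$, with $\rho=0$ for $u\le0$. Let $G$ be a random variable with $\mathrm{Prob}(G\le x)=\exp(-e^{-x})$. Then

$$
1-\exp(-e^{Y-h(b)})=\mathrm{Prob}\,[\,b<\rho(Y+G)\,].
$$

Integrating over $b$, we obtain

$$
\sigma=2\pi\,\big\langle\rho(Y+G)^2\big\rangle+o(1). \tag{18}
$$

Since $2p>1$, we have $h(b,q)\ge h(b,\Lambda)\ge\Lambda b$ at large $b$, and hence $\rho(u)\le C(1+|u|)$. The tails of $G$ fall at least exponentially. We may therefore restrict (18) to $|G|\le\sqrt{Y_0}$, with a further error $o(1)$. All the estimates that follow are uniform on this range, where $u=Y+G=Y_0[1+o(1)]$.

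Because $h(2/\Lambda,q)=O(\ln^2L)$, the radius satisfies $2/\Lambda\le\rho\le CY_0$. Equation (11) then gives

$$
\kappa(\Lambda\rho)^{2p}[\ln(q\rho)+c_p]=u+O(\ln^2L). \tag{19}
$$

The bracket is $O(\ln L)$, so $\Lambda\rho\to\infty$, and the bracket eventually exceeds one. Taking logarithms gives $\ln(\Lambda\rho)=\frac1{4p}\ln L+O(\ln\ln L)$. The bracket is therefore $D[1+o(1)]$, and

$$
\rho^2=\frac1{\Lambda^2}\left(\frac{Y_0}{\kappa D}\right)^{1/p}[1+o(1)] .
$$

Inserted in (18), this proves (15).

Next compare (19) for two processes at the same value of $G$. The right-hand sides agree up to a relative error $O(\ln^2L/Y_0)=o(1/D)$. The ratio of the radii tends to one, so the brackets differ by $\ln(k_{AB}/k_{A'B'})+o(1)$. Solving for the ratio of the squared radii and averaging over $G$ gives (16).

Finally, suppose the two processes share $q(s)$. They then share the function $\rho(u)$ and the normalization $Z$. By (7), their values of $Y$ differ by $\ln(N_AN_B/N_{A'}N_{B'})+o(1)$. By (11) and (12),

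$$
\frac{d\rho^2}{du}=\frac{2\rho^2}{\rho\,\partial_bh}=\frac{\rho^2}{p\,Y_0}\,[1+o(1)] .
$$

The mean value theorem gives (17). The $o(1)$ errors in (18) are harmless here, because $p<1$ implies $\sigma/Y_0\to\infty$. This completes the proof.

For a common $q(s)$ and $N_p>N_\pi$, Eq. (17) says that $\sigma^{pp}-\sigma^{\pi p}$ and $\sigma^{\pi p}-\sigma^{\pi\pi}$ become equal to leading order, and that both grow without limit. The ratios tend to one while the curves move apart. If the input consists of valence quarks only, then $N_\pi/N_p=2/3$. Quark counting thus survives at asymptotic energies, as a factor $\ln(3/2)$ in the differences.

The same proof shows when universality fails. If $\gamma$ is allowed to depend on the process, (15) holds with $\gamma_{AB}$. The rise is then universal if and only if these exponents coincide.

One may also replace conditions 1 and 2 by the power law assumed in [2], $\ln(\Lambda^2\sigma^{AB}_{jet})=\varepsilon_{AB}L[1+o(1)]$. In that case $Y_0$ becomes $\varepsilon_{AB}L$, and (19) gives $\ln(\Lambda\rho)\simeq\frac1{2p}\ln L$. Hence

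$$
\sigma^{AB}=\frac{2\pi}{\Lambda^2}\left[\frac{\varepsilon_{AB}}{\kappa\,\big(\gamma_{AB}+\frac1{2p}\big)}\,\frac{L}{\ln L}\right]^{1/p}[1+o(1)] . \tag{20}
$$

This is universal if and only if $\varepsilon_{AB}/(1+2p\gamma_{AB})$ is the same for all processes. Even here the law of [2] acquires a factor $(\ln\ln s)^{-1/p}$. It arises from the logarithm of $b$ that was noticed there and set to a constant.

These limits require $\Lambda\rho\gg1$ and $\ln L\gg1$, and should not be used as parametrizations at LHC energies. They also refer to the solutions of the evolution equations, whereas the published GRV formulae approximate such solutions only in a finite range of $x$. At accessible energies we need a different method.

## 4. Phenomenology of $\pi p$ total cross-sections: bounds in the TeV range

Extrapolations of low energy $\pi p$ data disagree widely. At $\sqrt s=13$ TeV the published formulae give about

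- 63 mb for the Donnachie–Landshoff fit [14];
- 74 mb for the Block–Halzen fit, as quoted in [1];
- 93 mb for the fit of Halzen et al. [6];
- 96 mb for the COMPETE/PDG 2008 fit, as quoted in [1].

We now bound $\sigma^{\pi p}$ in terms of $pp$ observables at the same energy, without choosing a profile. Let $\bar n^{pp}$ and $\bar n^{\pi p}$ be any non-negative, integrable, non-increasing functions of $b$. Define

$$
T(b)=\int_{b'>b}d^2b'\,\bar n(b'),\qquad y=\frac{2\sigma^{pp}_{el}}{\sigma^{pp}} .
$$

Let $\lambda>0$ be a ratio of areas and $0<r\le1$ a ratio of opacities. Then

$$
T^{\pi p}(\sqrt\lambda\,b)\ge\lambda r\,T^{pp}(b)\ \text{ for all }b
\quad\Longrightarrow\quad
\sigma^{\pi p}\ge\lambda\,\sigma^{pp}\,\frac{1-(1-y)^r}{y}, \tag{21}
$$

$$
T^{\pi p}(\sqrt\lambda\,b)\le\lambda r\,T^{pp}(b)\ \text{ for all }b
\quad\Longrightarrow\quad
\sigma^{\pi p}\le\lambda\,\sigma^{pp}\,[\,r+(1-r)y\,] . \tag{22}
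$$

The first step is a majorization argument of a classical kind [15]. We have

$$
1-e^{-\bar n/2}=\frac14\int_0^\infty dm\,e^{-m/2}\min(\bar n,m),\qquad
\int d^2b\,\min(\bar n,m)=\min_b\,[\pi b^2m+T(b)] .
$$

The last minimum is reached where $\bar n$ crosses $m$. These identities show that $\sigma$ cannot decrease when $T$ is increased pointwise. We may therefore compare with the eikonal $r\,\bar n^{pp}(b/\sqrt\lambda)$, which turns both hypotheses into equalities. Its cross-section is

$$
2\lambda\int d^2b\,[1-(1-F^{pp})^r]=\lambda\,\sigma^{pp}\,\langle\varphi(F^{pp})\rangle,
$$

$$
\varphi(F)=\frac{1-(1-F)^r}{F}=r\int_0^1dv\,(1-vF)^{r-1}.
$$

The average is taken with the probability measure $2F^{pp}d^2b/\sigma^{pp}$, for which $\langle F^{pp}\rangle=y$. The integral representation shows that $\varphi$ is increasing and convex. Jensen's inequality gives (21), and the chord from $\varphi(0)=r$ to $\varphi(1)=1$ gives (22).

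Neither bound can be improved for given $\sigma^{pp}$ and $\sigma_{el}^{pp}$. A uniform grey disc attains (21), and a black disc with a wide faint halo approaches (22).

The hypothesis of (21) can be verified for the full BN eikonal (3), although its $\pi p$ and $pp$ profiles have different shapes. Suppose that $q_{\pi p}\ge q_{pp}$, and that

$$
\lambda\le\min\left(\lambda_{FF},\ \frac{q_{pp}^2}{q_{\pi p}^2}\right),\qquad
\lambda r\le\min\left(\frac{\sigma^{\pi p}_{soft}}{\sigma^{pp}_{soft}},\ \frac{\sigma^{\pi p}_{jet}}{\sigma^{pp}_{jet}}\right), \tag{23}
$$

where $\lambda_{FF}=A^{pp}_{FF}(0)/A^{\pi p}_{FF}(0)$. Since $T$ is additive and decreasing, it is enough to compare the normalized soft and hard profiles separately, each at its own limiting value of $\lambda$.

The soft profiles of [1] are the Fourier transforms of

$$
(1+k^2/\nu^2)^{-4}\qquad\text{and}\qquad(1+k^2/\nu^2)^{-2}(1+k^2/q_0^2)^{-1},
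$$

with $\nu^2=0.71\ \mathrm{GeV}^2$ and $q_0=0.735$ GeV. Put $\theta=\nu^2/q_0^2$, and let $E_1,\dots,E_4$ be independent exponential variables of unit mean. Each of the two functions equals $\langle e^{-k^2V/\nu^2}\rangle$, with

$$
V_{pp}=E_1+E_2+E_3+E_4,\qquad V_{\pi p}=E_1+E_2+\theta E_3 .
$$

The corresponding normalized tail is $\langle e^{-\nu^2b^2/4V}\rangle$, and $A_{FF}(0)=\nu^2\langle1/V\rangle/4\pi$.

The fractions $E_i/V_{pp}$ are independent of $V_{pp}$, and so is $U=V_{\pi p}/V_{pp}$. In particular $\langle1/U\rangle=1/\lambda_{FF}$. Jensen's inequality in $1/U$ now gives the required comparison,

$$
\big\langle e^{-\lambda_{FF}\nu^2b^2/4V_{\pi p}}\big\rangle\ge\big\langle e^{-\nu^2b^2/4V_{pp}}\big\rangle,\qquad
\lambda_{FF}=\frac{(\theta-1)^2}{3(\theta\ln\theta-\theta+1)}=0.733 .
$$

For the hard profiles, put $q=q_{pp}$ and $\mu=q_{\pi p}/q\ge1$. The difference $h(b,q)-h(b/\mu,\mu q)$ has the form (4), with $\alpha_{eff}(k)$ replaced by $\alpha_{eff}(k)-\alpha_{eff}(\mu k)$. This function is non-negative and non-increasing, because

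$$
-k\,\alpha_{eff}'(k)\ \propto\ \frac{1-e^{-v}}{v^2},\qquad v=\ln[1+p(k/\Lambda)^{2p}],
$$

is positive and decreases with $k$. By (13), the difference of the two $h$ functions is non-decreasing in $b$. So is the ratio of the normalized $\pi p$ profile, dilated by $\mu$, to the normalized $pp$ profile. The dilated profile therefore has the larger tail, which is the required comparison for $\lambda=\mu^{-2}$. Thus (23) implies the bound (21).

Table 1 evaluates the bounds with LHC data [16,17] in two cases, both with the quark counting value $\lambda r=2/3$.

- In case I, $\lambda=0.73$. By (23), this applies to the BN model if both ratios of input cross-sections are at least $2/3$ and $1\le q_{\pi p}/q_{pp}\le1.17$.
- In case II, the profiles are the same for all processes, so that $\lambda=1$ and both bounds apply. The $\pi\pi$ entries follow from the same formulae with $r=4/9$.

**Table 1.** Bounds from Eqs. (21) and (22), in mb, at the central values of the $pp$ data. The experimental errors induce uncertainties of a few per cent.

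| $\sqrt s$ (TeV) | $\sigma^{pp}$ | $\sigma^{pp}_{el}$ | $\sigma^{\pi p}$, case I | $\sigma^{\pi p}$, case II | $\sigma^{\pi\pi}$, case II |
|---|---|---|---|---|---|
| 2.76 (TOTEM) | 84.7 | 21.8 | $\ge58$ | 63–71 | 45–62 |
| 7 (TOTEM) | 98.0 | 25.1 | $\ge67$ | 73–82 | 52–71 |
| 13 (TOTEM) | 110.6 | 31.0 | $\ge76$ | 83–94 | 60–84 |
| 13 (ATLAS) | 104.7 | 27.3 | $\ge72$ | 78–88 | 56–77 |

When tuned to $\sigma^{pp}$, the one-channel BN model overestimates $\sigma_{el}^{pp}$ [4]. Since $\varphi$ is increasing, the lower bounds in the table remain valid for it. The upper bounds in the table apply to eikonals that reproduce both measured cross-sections.

At 13 TeV, the Donnachie–Landshoff value is incompatible with either case, and the Block–Halzen value lies below the range of case II. From LHCf neutron spectra, Khoze, Martin and Ryskin [18] extracted $37.5\pm12.2$, $45.0\pm7.7$ and $67.9\pm7.7$ mb at 2.31, 2.94 and 3.48 TeV. The first two lie below the case I bound at 2.76 TeV, each by less than two standard deviations. A more precise measurement would test the hypothesis of (21) directly.

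## 5. $\pi\pi$ scattering and factorization

We now ask how far unitarization can move $\mathcal R$ from one when each term of the eikonal factorizes. Let

$$
\bar n^{pp}(b)=\sum_an_a(b),\qquad
\bar n^{\pi p}(\sqrt\lambda\,b)=\sum_ar_a\,n_a(b),\qquad
\bar n^{\pi\pi}(\lambda b)=\sum_ar_a^2\,n_a(b). \tag{24}
$$

The components $n_a\ge0$, for instance soft and hard, may have arbitrary shapes and energy dependence. We assume only that $r\le r_a\le1$ for some $r>0$. The case $r=1$ is that of Block and Kaidalov [10]. At every energy,

$$
\frac{4r}{(1+r)^2}\ \le\ \mathcal R\ \le\ K(r)\equiv\max_{v>0}\frac{(1-e^{-v})^2}{(1-e^{-rv})(1-e^{-v/r})} . \tag{25}
$$

The factor $\lambda$ cancels in $\mathcal R$, so we set $\lambda=1$ in the proof. For the lower bound, the inequality $(r_a-r)(1-r_a)\ge0$ gives

$$
(1+r)\,\bar n^{\pi p}\ge\bar n^{\pi\pi}+r\,\bar n^{pp}.
$$

The function $1-e^{-\bar n/2}$ is increasing and concave, and therefore

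$$
(1+r)\,\sigma^{\pi p}\ \ge\ \sigma^{\pi\pi}+r\,\sigma^{pp}\ \ge\ 2\sqrt{r\,\sigma^{\pi\pi}\sigma^{pp}} . \tag{26}
$$

This is the left side of (25). The argument follows the usual proof of the Kantorovich inequality.

For the upper bound, the Cauchy–Schwarz inequality gives $\bar n^{\pi p}\le\sqrt{\bar n^{pp}\bar n^{\pi\pi}}$. At each $b$ where the eikonals are non-zero, put

$$
e^x=\tfrac12\sqrt{\bar n^{pp}\bar n^{\pi\pi}},\qquad
\Delta=\tfrac12\ln\frac{\bar n^{pp}}{\bar n^{\pi\pi}},\qquad
\psi(x)=\ln\big(1-e^{-e^x}\big).
$$

Then $0\le\Delta\le\ln(1/r)$, and

$$
\frac{(F^{\pi p})^2}{F^{pp}F^{\pi\pi}}\le\exp[\,2\psi(x)-\psi(x+\Delta)-\psi(x-\Delta)\,].
$$

The function $\psi$ is concave, since $\psi'=v/(e^v-1)$ decreases with $v=e^x$. The right-hand side therefore increases with $\Delta$ and is at most $K(r)$. Taking square roots, integrating over $b$ and using Cauchy–Schwarz again gives $\mathcal R\le K(r)$.

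Both bounds are sharp, already for a single component with $r_a=r$. A uniform disc with the maximizing opacity attains $K(r)$. For the lower bound, take a black disc with a faint halo which contributes $1/r$ times as much as the disc to $\sigma^{pp}$. In the limit, $\sigma^{pp}:\sigma^{\pi p}:\sigma^{\pi\pi}=(1+1/r):2:(1+r)$, which gives $\mathcal R=4r/(1+r)^2$.

For $r=2/3$, the maximum in (25) lies near $v=1.8$, and

$$
0.96\le\mathcal R\le1.07 . \tag{27}
$$

Within the class (24), $\sigma^{pp}$ and $\sigma^{\pi p}$ thus fix $\sigma^{\pi\pi}$ to about $\pm5\%$, without any low energy $\pi\pi$ data. As an example, the fit of [6] gives $\sigma^{pp}=108.5$ mb and $\sigma^{\pi p}=92.8$ mb at 13 TeV. Equation (27) then requires $\sigma^{\pi\pi}$ to lie between 74 and 83 mb. The central value from [6], which needs an extra assumption on the $\pi\pi$ energy scale, is 84.5 mb.

Equation (27) also shows that factorization at the level of a few per cent says little about the dynamics, since every model of the form (24) with $r=2/3$ has it. Of the values 1.06, 0.94, 0.98 and 1.02 found in [1], only the second lies outside this range. There is no contradiction: the soft terms in [1] were fitted separately and the profiles differ in shape, so (24) is not exact for that calculation.

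## 6. Conclusion

With valence-like parton input and a common growth law for the soft gluon scale, the BN model gives a universal rise of all hadronic total cross-sections, which answers the question raised in [1] within that model. The law is $B(\ln s/\ln\ln s)^{1/2p}$, with $B$ given by (15). The identity of the hadrons enters only in the corrections (16) and (17). These are results about the model, which contains neither BFKL resummation nor parton saturation, and they do not establish universality in QCD.

At finite energy, (21), (22) and (25) hold for whole classes of eikonals and are optimal within them. With quark counting, the TOTEM data imply $\sigma^{\pi p}\ge76$ mb at 13 TeV under the conditions of case I, and 83–94 mb for a common profile. Leading neutron measurements at the LHC can test these assumptions.
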